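\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dv}{d_{\rm var}}
\newcommand{\df}{d_{\rm fix}}

\begin{document}
\title{On the Degrees of Freedom of Compound Wireless Networks with Infinitely Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of real compound broadcast and $X$ networks with $M$ transmit antennas and $K$ users, when the channel direction of each user lies in an arbitrary compact set. With finitely many generic states these networks are known to have $\frac{MK}{M+K-1}$ DoF, which tends to $M$ as $K$ grows. Under fading with a bounded density they have one DoF. We find the law that joins these two results. Suppose that the state sets have Hausdorff dimension at least $\sigma\in[0,M-1]$. First, if the states may vary in time, the DoF are at most $M-\sigma$ for any number of users. Second, if the states are held fixed, the DoF are at most $\lceil M-\sigma\rceil$. Third, there are state sets of dimension $\sigma$ on which interference alignment achieves $\frac{(M-\sigma)K}{M+K-1}$ DoF along a sequence of powers, without transmitter cooperation. Hence the largest DoF compatible with $\sigma$ dimensions of uncertainty tends to exactly $M-\sigma$ as $K$ grows. This holds for every $\sigma$ with varying states and for every integer $\sigma$ with fixed states. With varying states and $N$ antennas at each receiver, the corresponding value is $N$ plus the codimension of the state sets.
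\end{abstract}

\section{Introduction}
Interference alignment relies on channel state information at the transmitters (CSIT), and that information is never exact. The compound model is a direct way to ask how much of the gain survives. The transmitter is told only a set of possible channels for each user, and one code must work for all of them.

Consider the multiple-input single-output (MISO) broadcast channel (BC) with $M$ antennas and $K$ users. Weingarten, Shamai and Kramer \cite{WSK} conjectured, for two users, that its degrees of freedom (DoF) tend to one as the number of states grows. Gou, Jafar and Wang \cite{GJW}, and independently Maddah-Ali \cite{MA}, disproved this. With any finite number $J\ge M$ of generic states per user the DoF equal $\frac{MK}{M+K-1}$, the value for the $X$ network \cite{CJ,Mot}. With many users, a finite amount of uncertainty therefore costs almost nothing.

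The opposite conclusion holds under fading with a bounded density. Settling a conjecture of Lapidoth, Shamai and Wigger \cite{LSW}, Davoodi and Jafar \cite{DJ} showed that the DoF then collapse to one. Their argument needs a joint density for the coefficients over all channel uses. It does not cover a state set of measure zero, or a state that stays fixed. They also allow the peak density of user $k$ to grow as $P^{\alpha_k/2}$, and obtain the bound $1+\alpha_2+\cdots+\alpha_K$. This bound charges a separate term for each user, so it says nothing once there are many users.

The main question left open in \cite{GJW} is what happens with infinitely many states. Its authors observed that the known outer bounds could not tell a finite set from a continuum. Between the two lie curves, surfaces and Cantor sets. In this paper we give outer bounds that apply to all such sets and depend only on their dimension $\sigma$. The result is that \emph{each dimension of uncertainty costs at least one DoF, and in a large network it need not cost more}. The bound is $M-\sigma$. At $\sigma=0$ this is the many-user limit of \cite{GJW,MA}, and at $\sigma=M-1$ it is the collapse of \cite{DJ}. For fixed states we prove the bound with $M-\sigma$ rounded up.

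Both converses construct a single virtual receiver that can stand in for every user at once. This is why they do not weaken as $K$ grows. For varying states the virtual receiver sees a random hash of the transmitted digits, in the manner of sequential binning \cite{DCS}. We show that it is almost less noisy than each user, in the sense of K\"orner and Marton \cite{KM}. The analytic input is the Fourier argument behind Falconer's bound on exceptional projections \cite{Fal}. For fixed states the virtual receiver has several generic antennas, and we need an entropy inequality of Kakeya type that is uniform in the block length. The idea of proving such estimates through a quaternionic determinant equation comes from OpenAI's work on local smoothing \cite{OAI}, as described in \cite{Wang}. We give a complete proof of the inequality from a theorem of Alesker \cite{Ale}, and use no result of \cite{OAI}. The achievable scheme aligns interference modulo primes. It is related to reverse compute-and-forward \cite{HC}, and its state sets are of the Diophantine type used in \cite{Jar,KaM}.

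Sections \ref{sec:var} and \ref{sec:fix} present the outer bounds and Section \ref{sec:X} the achievable scheme. Section \ref{sec:disc} combines them and treats multiple antenna receivers. The longer proofs are in the Appendix.

\section{Compound MISO Broadcast Channel - Varying States}\label{sec:var}
A transmitter with $M\ge2$ antennas sends independent messages $W^{[1]},\ldots,W^{[K]}$ at rates $R^{[1]},\ldots,R^{[K]}$ to $K$ single antenna users. All quantities are real. At time $t$ user $k$ receives
\begin{equation}
y^{[k]}(t)=\mathbf h\big(\theta^{[k]}(t)\big)\,\mathbf x(t)+z^{[k]}(t),\qquad \mathbf h(\theta)=[1~\theta_2~\cdots~\theta_M].
\end{equation}
The noise is i.i.d.\ standard Gaussian and the average of $\E\|\mathbf x(t)\|^2$ is at most $P$. Normalizing the first coefficient does not affect the DoF when that coefficient is bounded away from zero and infinity. The state $\theta^{[k]}(t)$ lies in a nonempty compact set $\Theta_k\subset\R^{M-1}$. Each receiver knows its states, while the transmitter knows only the sets.

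With \emph{fixed states}, the model of \cite{WSK,GJW}, the error probability must vanish uniformly over all constant state sequences. With \emph{varying states} it must vanish uniformly over all state sequences. In either case, if $C_\Sigma(P)$ is the sum capacity, the total DoF are
\begin{equation}
d=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\frac12\log P}.
\end{equation}
We write $\df$ and $\dv$ for the two values. Clearly $\dv\le\df\le M$.

Logarithms are binary, $\dim$ is Hausdorff dimension, floors act on each coordinate, and $W^{[<k]}=(W^{[1]},\ldots,W^{[k-1]})$. The letter $C$ denotes constants that never depend on $P$, the block length or the code.

\subsection{Degrees of Freedom with Varying States}
\begin{theorem}\label{thm:var}
If $\dim\Theta_k\ge\sigma$ for all $k$, then $\dv\le M-\sigma$.

More precisely, let the states of user $k$ be i.i.d.\ over time with a law $\nu_k$ on $\Theta_k$ such that
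\begin{equation}\label{eq:frost}
\nu_k(B)\le C_0\,r^{s}\quad\text{for every ball $B$ of radius $r$.}
\end{equation}
Then the sum capacity of this fading channel is at most $\frac{M-s}{2}\log P+O(\log\log P)$.
\end{theorem}

To see where $M-s$ comes from, think of one channel use, and of the constellation as a set in $\R^M$. By \cite{Fal}, a set of dimension greater than $M-s$ casts a shadow of positive length in $\nu_k$-almost every direction. If the points carrying one value of $W^{[k]}$ form such a set, their shadow leaves no room for many other values. With many users, fixing one message hardly changes the dimension. So the whole constellation should have dimension at most about $M-s$.

A code need not have a single dimension, however. It may be dense at some signal levels or times and sparse at others. The following virtual receiver accounts for all of these cases together.

Put $c=M-s$ and $J=\lceil\frac12\log P\rceil$. For $X\in\Z^M$ let $X_j=\fl{X/2^{J-j}}$, $0\le j\le J$. We call $X_j$ the level $j$ cube of $X$. To each cube of each level $j\ge1$ assign a string $\phi_j(\cdot)$ of $\lceil cj\rceil-\lceil c(j-1)\rceil$ independent fair bits. The virtual receiver knows $\phi$ and observes
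\begin{equation}
T=\big(X_0,\phi_1(X_1),\ldots,\phi_J(X_J)\big).
\end{equation}
Apart from $X_0$, this consists of $\lceil cJ\rceil$ bits.

\begin{lemma}\label{lem:ln}
Let $\theta$ have a compactly supported law satisfying \eqref{eq:frost}, and let $Y=\fl{\mathbf h(\theta)X}$. For every pair $(U,X)$ independent of $(\theta,\phi)$, with $U$ finite valued,
\begin{equation}
I(U;Y|\theta)\le I(U;T|\phi)+C\log(J+2).
\end{equation}
\end{lemma}
The lemma is proved in Appendix \ref{app:ln}.

\medskip
\noindent{\it Proof of Theorem \ref{thm:var}: }
By Frostman's lemma \cite[Ch.~8]{Mat}, a compact set of dimension greater than $s$ carries a law satisfying \eqref{eq:frost}. For $s=0$ any law will do. A code for varying states also works for i.i.d.\ states, so it suffices to prove the second assertion.

Take a code of length $n$. Let $X(t)=\fl{\mathbf x(t)}$, and form $T(t)$ with an independent $\phi(t)$ at each time. Fix a user $k$ and let $Y(t)=\fl{\mathbf h(\theta(t))X(t)}$. Since $y^{[k]}(t)-Y(t)$ is the noise plus a bounded term, the Gaussian maximum entropy bound gives $I(W^{[k]};y^{[k]n}|Y^n,\theta^n,W^{[<k]})\le Cn$. By Fano's inequality,
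\begin{equation}\label{eq:fano}
nR^{[k]}\le I\big(W^{[k]};Y^n,\theta^n\,\big|\,W^{[<k]}\big)+Cn+o(n).
\end{equation}
Now replace $(Y(t),\theta(t))$ by $(T(t),\phi(t))$ for $t=1,\ldots,n$ in turn. At step $t$ let $S$ consist of $W^{[<k]}$ and the current observations at all other times. The mutual information decreases by
\[
I\big(W^{[k]};Y(t)\,\big|\,\theta(t),S\big)-I\big(W^{[k]};T(t)\,\big|\,\phi(t),S\big).
\]
The pair $(\theta(t),\phi(t))$ is independent of $(W^{[k]},X(t),S)$. Lemma \ref{lem:ln}, applied given $S$, therefore bounds the decrease by $C\log(J+2)$. Hence
\[
nR^{[k]}\le I\big(W^{[k]};T^n\,\big|\,\phi^n,W^{[<k]}\big)+Cn\log(J+2)+o(n).
\]
The observation $T^n$ is the same for all users. By the chain rule the mutual informations add up to at most
\[
H(T^n|\phi^n)\le\sum_tH(X_0(t))+n\lceil cJ\rceil\le Cn+n\lceil cJ\rceil,
\]
because the integer vectors $X_0(t)$ have bounded average second moment. \hfill\QED

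\section{Compound MISO Broadcast Channel - Fixed States}\label{sec:fix}
The last proof treated one time slot at a time, which required a fresh state in each slot. With a fixed state the whole codeword must be treated at once.

\subsection{Entropy along a Line of States}
The next lemma says that the received entropy at one state cannot greatly exceed its average over a set of other states on the same line.

\begin{lemma}\label{lem:kak}
Let $A,B$ be arbitrarily dependent random vectors in $\R^n$ with $\E\|A\|^2+\E\|B\|^2\le nP$, and let $W$ be finite valued. If $\mathcal E\subset[0,1]$ has Lebesgue measure $\lambda>0$, then
\begin{equation}\label{eq:kak}
H(\fl A|W)\le\frac1\lambda\int_{\mathcal E}H(\fl{A+\tau B}|W)\,d\tau+n\Big(\log\frac1\lambda+2\log\log(P+16)+C\Big),
\end{equation}
where $C$ is an absolute constant.
\end{lemma}
For a given $n$ this is an entropy form of the Kakeya estimate in $\R^{n+1}$, which is a consequence of \cite{OAI}. We need the loss per coordinate to be independent of $n$. The proof is in Appendix \ref{app:kak}.

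\subsection{Degrees of Freedom with Fixed States}
\begin{theorem}\label{thm:fix}
If $\dim\Theta_k\ge\sigma$ for all $k$, then for every integer $1\le r\le M$,
\begin{equation}
\df\le r+Kr\,(M-\sigma-r)^+ .
\end{equation}
In particular, $\df\le\lceil M-\sigma\rceil$.
\end{theorem}

The idea is that many receivers with $r\ge M-\sigma$ antennas can combine their antennas so as to imitate some state of user $k$. These receivers differ from user to user. Lemma \ref{lem:kak} shows that their entropies are nevertheless nearly the same.

\medskip
\proof The case $r=M$ is trivial, so let $r<M$. Put $\delta=P^{-1/2}$ and $\gamma=(M-\sigma-r)^+$, and fix $\epsilon>0$. For an $r\times(M-r)$ matrix $G$ let $Y_G\in\Z^{rn}$ collect the vectors $\fl{[\mathbf I_r~G]\mathbf x(t)}$, $t\le n$. Let $G_0$ be the first row of $G$ and $G_1$ the remaining rows. Write a state as $\theta=(u,v)\in\R^{r-1}\times\R^{M-r}$, and note that
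\[
[1~u]\,[\mathbf I_r~G]=[1~~u~~G_0+uG_1].
\]
Let $\mathcal A_k$ be the set of $G$ such that $G_1$ has entries in $[-1,1]$ and $\|G_0-(v-uG_1)\|\le\delta$ for some $(u,v)\in\Theta_k$. All these sets lie in one ball $\mathcal G$ that does not depend on $P\geq1$. For $G\in\mathcal A_k$, the output of user $k$ in that state differs from $[1~u]Y_G$ by the noise plus a term of bounded average power. As in \eqref{eq:fano},
\begin{equation}\label{eq:sim}
nR^{[k]}\le I\big(W^{[k]};Y_G\,\big|\,W^{[<k]}\big)+Cn+o(n)\qquad\text{for all }G\in\mathcal A_k .
\end{equation}

The Marstrand--Mattila theorem \cite[Ch.~9]{Mat} says that almost every linear projection of a compact set $\Theta$ onto $m$ dimensions has dimension $\min(\dim\Theta,m)$. Thus for almost every $G_1$ the set $\{v-uG_1:(u,v)\in\Theta_k\}$ has dimension at least $M-r-\gamma$. (For $r=1$ this set is $\Theta_k$ itself.) Its $\delta$-neighborhood then has volume at least $\delta^{\gamma+\epsilon/2}$ for all small $\delta$. By Fatou's lemma, $\mathcal A_k$ has volume at least $\delta^{\gamma+\epsilon}$ for large $P$.

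Define $e_k=\sup_{G\in\mathcal G}H(Y_G|W^{[1]},\ldots,W^{[k]})$ for $0\le k\le K$. For $k\ge1$ choose $G^*\in\mathcal G$ within one bit of this supremum. Use polar coordinates about $G^*$. They give a matrix $G'$, of norm equal to the diameter of $\mathcal G$, such that $\{\tau\in[0,1]:G^*+\tau G'\in\mathcal A_k\}$ has measure at least $\delta^{\gamma+\epsilon}/C$. Apply Lemma \ref{lem:kak} in $\R^{rn}$ with $A=([\mathbf I_r~G^*]\mathbf x(t))_t$ and $B=([\mathbf 0~G']\mathbf x(t))_t$. It yields a matrix $G\in\mathcal A_k$ with
\[
H(Y_G|W^{[1]},\ldots,W^{[k]})\ge e_k-rn\Big(\frac{\gamma+\epsilon}2\log P+C\log\log P\Big).
\]
For this $G$, \eqref{eq:sim} gives
\[
nR^{[k]}\le e_{k-1}-e_k+rn\Big(\frac{\gamma+\epsilon}2\log P+C\log\log P\Big)+o(n).
\]
Add these bounds, use $e_K\ge0$ and $e_0\le rn(\frac12\log P+C)$, and let $n\to\infty$, $P\to\infty$ and $\epsilon\to0$ in that order. \hfill\QED

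\section{Compound $X$ Channel}\label{sec:X}
In the $M\times K$ compound $X$ channel the $M$ antennas are separate transmitters, and transmitter $m$ has an independent message $W^{[km]}$ for each receiver $k$. The received signals and state sets are as before. Cooperation cannot reduce capacity, so Theorems \ref{thm:var} and \ref{thm:fix} apply to this channel. Conversely, every scheme for it is a scheme for the BC.

\subsection{Degrees of Freedom of Compound $X$ Network}
\begin{theorem}\label{thm:X}
Let $0<\sigma<M-1$, and let $O_1,\ldots,O_K$ be nonempty open subsets of $\R^{M-1}$. There are compact sets $\Theta_k\subset O_k$ of dimension $\sigma$ for which the compound $X$ channel has
\[
\dv\ge\frac{(M-\sigma)K}{M+K-1}.
\]
\end{theorem}

We describe the scheme for $M=K=2$ and give the full proof in Appendix \ref{app:X}. Take four distinct primes $p_{km}$ of size about $p$. Transmitter $m$ sends an integer $u_m$ of size about $p^2$. Its residue modulo $p_{1m}$ is a symbol for receiver 1, and its residue modulo $p_{2m}$ is a symbol for receiver 2. Suppose that the state of receiver $k$ is very close to $\frac{a\,p_{k1}}{q\,p_{k2}}$, where $a,q$ are integers of size about $A$ that the transmitters do not know. After scaling and rounding, the receiver obtains
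\[
q\,p_{k2}\,u_1+a\,p_{k1}\,u_2 .
\]
Reduction modulo $p_{k1}$ removes $u_2$, and reduction modulo $p_{k2}$ removes $u_1$. Both desired symbols are recovered whenever $p_{k1}\nmid q$ and $p_{k2}\nmid a$.

The scheme needs $\sqrt P\approx Ap^3$ and tolerates about $A^2$ states. A set of dimension $\sigma$ has about $P^{\sigma/2}$ states that can be told apart at power $P$. Setting $A^2=P^{\sigma/2}$ gives the sum rate $4\log p\approx\frac{2(2-\sigma)}3\cdot\frac12\log P$.

\section{Discussion on the Cost of Channel Uncertainty}\label{sec:disc}
Let $\dv^*$ and $\df^*$ be the suprema of $\dv$ and $\df$ over all compact state sets of dimension at least $\sigma$.

\begin{corollary}
For both the BC and the $X$ channel, and for all $\sigma\in[0,M-1]$,
\[
\frac{(M-\sigma)K}{M+K-1}\le\dv^*\le M-\sigma,\qquad \dv^*\le\df^*\le\lceil M-\sigma\rceil .
\]
Hence $\dv^*\to M-\sigma$ as $K\to\infty$. If $\sigma$ is an integer, the same holds for $\df^*$.
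\end{corollary}
\proof Combine Theorems \ref{thm:var}, \ref{thm:fix} and \ref{thm:X}. The lower bound at $\sigma=0$ follows by letting $\sigma$ decrease to $0$. At $\sigma=M-1$ it follows by serving one user. \hfill\QED

\medskip
Since $M-\sigma$ is one plus the codimension of the state sets, the corollary says that each dimension of channel knowledge buys at most one DoF. In this form it extends to receivers with $N<M$ antennas. Let user $k$ observe $[\mathbf I_N~\theta^{[k]}(t)]\mathbf x(t)$ in standard Gaussian noise, where $\Theta_k$ is now a compact set of $N\times(M-N)$ matrices.

\begin{theorem}\label{thm:mimo}
Let $0\le\kappa\le M-N$. If $\dim\Theta_k\ge N(M-N)-\kappa$ for all $k$, then $\dv\le N+\kappa$. The supremum of $\dv$ over such sets tends to $N+\kappa$ as $K\to\infty$.
\end{theorem}
\proof The outer bound is trivial for $\kappa=M-N$. Otherwise take $s$ slightly below $N(M-N)-\kappa$ and $c=N+N(M-N)-s$. Appendix \ref{app:ln} proves Lemma \ref{lem:ln} for $N$ antennas with this $c$, and the proof of Theorem \ref{thm:var} is then unchanged.

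For the lower bound let $0<\kappa<M-N$. Take the sets $\Theta_k'\subset\R^{M-1}$ of Theorem \ref{thm:X} with $\sigma=M-N-\kappa$. In the notation of Section \ref{sec:fix} with $r=N$, let $\Theta_k$ consist of the matrices $G$ such that $G_1$ has entries in $[-1,1]$ and $G_0=v-uG_1$ for some $(u,v)\in\Theta'_k$. By the projection theorem, the fiber over almost every $G_1$ has dimension $\sigma$. If a set has fibers of dimension $\sigma$ over a set of positive measure in $\R^m$, its dimension is at least $m+\sigma$ \cite[Ch.~7]{Mat}. Hence $\dim\Theta_k\ge(N-1)(M-N)+\sigma=N(M-N)-\kappa$.

By applying $[1~u]$, the receiver obtains a single antenna channel with state in $\Theta_k'$. Its noise is at most a constant times the norm of the original noise. So the scheme of Theorem \ref{thm:X} achieves $\frac{(N+\kappa)K}{M+K-1}$ DoF. The endpoints follow as in the corollary. \hfill\QED

\section{Conclusion}
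With finitely many generic states, a large network keeps nearly all of its $M$ DoF. We have shown that this robustness is limited by the dimension of the state sets. When the states vary, $\sigma$ dimensions of uncertainty remove at least $\sigma$ DoF, and on suitable sets structured codes retain all the rest.

Three limitations remain. First, for fixed states and non-integer $\sigma$ the many-user limits of our bounds differ, by less than one DoF, and we do not know whether $M-\sigma$ is still an outer bound. Second, the bounds meet only as $K\to\infty$. Third, the outer bounds hold for all sets of the given dimension and all large powers, while the inner bound uses specially constructed sets and a sequence of powers. A particular set of dimension $\sigma$ may allow fewer DoF.

\appendix
\section{Proof of Lemma \ref{lem:ln}}\label{app:ln}
We allow $N$ receive antennas. Thus $Y=\fl{[\mathbf I_N~\theta]X}$, the law $\nu$ of $\theta$ satisfies \eqref{eq:frost}, and $c=N+N(M-N)-s\le M$. Lemma \ref{lem:ln} is the case $N=1$. We write $O(\ell)$ for terms bounded by $C\log(J+2)$.

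We have $I(U;Y|\theta)\le I(U;X_0)+I(U;Y|X_0,\theta)$ and $I(U;T|\phi)=I(U;X_0)+I(U;T|X_0,\phi)$. So we may assume that $X_0$ is constant. Let $p(X_j)$ be the probability of the level $j$ cube of $X$.

\subsection*{Step 1: A projection bound}
We claim that
\begin{equation}\label{eq:proj}
H(Y|\theta)\ge NJ-\E\max_{0\le j\le J}\big(cj+\log p(X_j)\big)-O(\ell).
\end{equation}
Let $m(X)$ be the maximum in \eqref{eq:proj}, rounded up. It lies in $\{0,\ldots,\lceil cJ\rceil\}$, so its entropy is $O(\ell)$. Fix a value $m$ of probability $\pi_m>0$. Let $\mu$ be the law of $2^{-J}X-X_0\in[0,1)^M$ restricted to $\{m(X)=m\}$. It has total mass $\pi_m$, and it gives mass at most $2^{m-cj}$ to every dyadic cube of side $2^{-j}$, $j\le J$. Inserting a Gaussian weight, we obtain for $0\le j\le J+C$
\begin{equation}\label{eq:l2}
\int_{\|\eta\|\le2^j}|\hat\mu(\eta)|^2d\eta\le C2^{Mj}\iint e^{-4^j\|x-x'\|^2/2}\,d\mu\,d\mu\le C\pi_m2^{m}2^{(M-c)j}.
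\end{equation}

Let $\omega$ be the image of $d\tau\,d\nu(\theta)$ under $(\tau,\theta)\mapsto(\tau,\tau\theta)$, where $\tau\in\R^N$ is a row vector. If $(\tau,\tau\theta)$ is within distance 1 of $\eta$, then $\tau$ lies in a ball of radius 1. For large $\eta$ we also have $\|\tau\|\ge\|\eta\|/C$. Given $\tau$, the matrix $\theta$ then lies within $C/\|\eta\|$ of an affine subspace of dimension $(N-1)(M-N)$. Covering this region by balls of radius $1/\|\eta\|$ and using \eqref{eq:frost} gives
\begin{equation}\label{eq:cone}
\omega\big(B(\eta,1)\big)\le C(1+\|\eta\|)^{(N-1)(M-N)-s}=C(1+\|\eta\|)^{c-M}.
\end{equation}

Choose nonnegative Schwartz functions $\chi$ on $\R^N$ and $\psi$ on $\R^M$ that are at least 1 on $[-1,1]^N$ and $[0,1]^M$, and whose Fourier transforms are supported in the unit ball. Put $\mu'=\psi\mu\ge\mu$. By Cauchy--Schwarz, $|\hat\mu'(\xi)|^2\le C\int_{B(\xi,1)}|\hat\mu|^2$. The $\mu\times\mu$ measure of the pairs with equal $Y$, averaged over $\theta$, is at most
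\begin{align*}
\iiint\chi\big(2^J[\mathbf I_N~\theta](x-x')\big)\,d\mu'd\mu'd\nu
&\le C2^{-NJ}\int_{\|\xi\|\le C2^J}|\hat\mu'|^2\,d\omega\\
&\le C2^{-NJ}\int_{\|\eta\|\le C2^J}|\hat\mu(\eta)|^2(1+\|\eta\|)^{c-M}d\eta\\
&\le C(J+1)\,\pi_m2^{m-NJ}.
\end{align*}
Here we used \eqref{eq:cone}, and then \eqref{eq:l2} on dyadic shells. Dividing by $\pi_m^2$ gives the average collision probability of $Y$ given $m(X)=m$. Entropy is at least minus the logarithm of the collision probability. By Jensen's inequality,
\[
H(Y|\theta,m(X)=m)\ge NJ-m+\log\pi_m-O(\ell).
\]
Averaging over $m$ proves \eqref{eq:proj}.

\subsection*{Step 2: A lower bound on $H(T|\phi)$}
Let $\imath_j=-\log p(X_j)$. Let $a=a(X)$ be the first level minimizing $\imath_j-cj$, and let $V=(a,X_a)$. The numbers $p(X_j)/(J+1)$, over all levels and cubes, form a probability distribution. Hence
\begin{equation}\label{eq:kraft}
H(V)\le\E\,\imath_a+\log(J+1).
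\end{equation}
Two inputs whose last common cube has level $j$ give the same $T$ with probability at most $2^{1-c(J-j)}$ over $\phi$. So for a given input, the probability of its value of $T$, averaged over $\phi$, is at most
\[
\sum_j2^{1-\imath_j-c(J-j)}\le2(J+1)\,2^{-\imath_a-c(J-a)} .
\]
Jensen's inequality and \eqref{eq:kraft} give
\begin{equation}\label{eq:Tlow}
H(T|\phi)\ge H(V)+c\,\E(J-a)-O(\ell).
\end{equation}

\subsection*{Step 3: Comparison}
For $j\ge a$ let $\imath'_j=-\log p(X_j|U,V)$. Let $b\ge a$ be the first level maximizing $c(j-a)-\imath'_j$, and put $D=\E[c(b-a)-\imath'_b]$. Given $V$, the input lies in a cube of side $2^{J-a}$, so $H(Y|V,\theta)\le N\,\E(J-a)+C$. Applying \eqref{eq:proj} inside that cube, given $(U,V)$, yields $H(Y|U,V,\theta)\ge N\,\E(J-a)-D-O(\ell)$. Therefore
\begin{equation}\label{eq:Yup}
I(U;Y|\theta)\le I(U;V)+I(U;Y|V,\theta)\le I(U;V)+D+O(\ell).
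\end{equation}
Given $\phi$ and $(b,X_b)$, at most $c(J-b)+1$ bits of $T$ remain unknown. As in \eqref{eq:kraft}, $H(b,X_b|U,V)\le\E\,\imath'_b+\log(J+1)$. Thus
\[
H(T|U,\phi)\le H(V|U)+\E\,\imath'_b+c\,\E(J-b)+O(\ell)=H(V|U)+c\,\E(J-a)-D+O(\ell).
\]
Subtracting this from \eqref{eq:Tlow} gives $I(U;T|\phi)\ge I(U;V)+D-O(\ell)$. Together with \eqref{eq:Yup}, this proves the lemma. \hfill\QED

\section{Proof of Lemma \ref{lem:kak}}\label{app:kak}
We use two published results.

\medskip
\noindent{\it Soft covering \cite{HV,Cuff}.} Let a memoryless channel and an input law have mutual information $I<\infty$. There are lists of $\lceil2^{m(I+1)}\rceil$ input words of length $m$ with the following property. The output for a uniformly chosen word of the list is within total variation distance $\epsilon_m\to0$ of the output for i.i.d.\ inputs.

\medskip
\noindent{\it Alesker's theorem \cite{Ale}, for a flat torus.} Let $f$ be a smooth positive probability density on $\mathbb H^d/\Z^{4d}$, where $\mathbb H$ denotes the quaternions. There is a smooth real periodic function $U$ such that the quaternionic Hermitian matrix $\mathbf I+(\partial^2U/\partial\bar q_i\partial q_j)$ has Moore determinant $f$.

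\medskip
The Moore determinant is the product of the $d$ real eigenvalues. The matrix is positive definite at a minimum of $U$ and is never singular, so it is positive definite everywhere. Its real part is $\mathbf I+(\sum_\alpha\partial_{i\alpha}\partial_{j\alpha}U)$, where $\alpha$ runs over the real coordinates of a quaternion. Its trace is at least $df^{1/d}$. Now let $f$ be independent of the fourth coordinate of every quaternion, and average $U$ over those coordinates. We conclude that for every smooth positive density $f$ on $(\R^3/\Z^3)^d$ there is a smooth periodic $U$ of mean zero with
\begin{equation}\label{eq:MA}
\mathbf I+\Big(\sum_{\alpha=1}^3\partial_{i\alpha}\partial_{j\alpha}U\Big)_{i,j}\succeq0,\qquad \Delta U\ge d\,(f^{1/d}-1).
\end{equation}

We also use the fact that an integer vector in $\R^n$ with second moment $O(n)$ has entropy $O(n)$. In particular, a perturbation with second moment $O(n)$ changes $H(\fl{\,\cdot\,})$ by $O(n)$. All constants below are absolute.

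Since $\log\log(P+16)$ is concave, it suffices to treat constant $W$. Put $\delta=(P+16)^{-1/2}$ and
\[
\Gamma=\frac1n\Big(H(\fl A)-\frac1\lambda\int_{\mathcal E}H(\fl{A+\tau B})\,d\tau\Big).
\]
We must show that $2^\Gamma\le C\lambda^{-1}\log^2(1/\delta)$.

\subsection*{Step 1: Making the signal at $\tau=0$ uniform}
Let $Z$ be an independent standard Gaussian vector. Then $h(A+Z)\ge I(\fl A;A+Z)+h(Z)\ge H(\fl A)-Cn$. The integer part of $\delta(A+Z)$ has entropy at most $Cn$. So the channel on $\R^n/\Z^n$ with additive noise $\delta(A+Z)$ and uniform input has mutual information
\[
I=-h\big(\delta(A+Z)\bmod1\big)\le n\log(1/\delta)-H(\fl A)+Cn .
\]
Let $(a,b)$ consist of $m$ independent copies of $(\delta A,\delta B)$, and put $d=mn+1$. We will take $m$ large with everything else fixed. By soft covering there is an independent finite valued $V$, with $H(V)\le m(I+1)+1$, such that $a+V+\delta Z$ modulo 1 is within $\epsilon_m$ of uniform. Here and below $Z$ is an independent standard Gaussian vector of the appropriate length. Moreover,
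\begin{equation}\label{eq:pad}
\frac1\lambda\int_{\mathcal E}H\big(\fl{(a+V+\tau b)/\delta}\big)\,d\tau\le mn\big(\log(1/\delta)-\Gamma+C\big).
\end{equation}

\subsection*{Step 2: The potential}
For $q\in\R^3$ define the random point $L(q)\in(\R^3)^d$ by
\[
L_0(q)=q,\qquad L_i(q)=(a_i+V_i)e_1+b_iq\quad(1\le i\le mn),
\]
where $e_1=(1,0,0)$. Let $\tau$, $\xi$ and $S$ be uniform on $\mathcal E$, on the unit ball of $\R^3$ and on $[2\delta^2,3\delta^2]$, independently of each other and of everything else. Put $Q=\tau e_1+\delta\xi$ and $\Xi=L(Q)+\sqrt SZ$. Let $f$ be the density of $\Xi$ modulo 1. It is smooth and positive. Take $U$ as in \eqref{eq:MA}.

Let $\tau'=\delta\fl{\tau/\delta}$, which takes at most $2/\delta$ values. The pair $(\tau',\fl{(a+V+\tau'b)/\delta})$ determines $\Xi$ up to an error with second moment at most $C\delta^2d$. So $h(\Xi)$ is at most the entropy of this pair plus $3d\log(C\delta)$. Replacing $\tau$ by $\tau'$ in \eqref{eq:pad} costs $O(d)$. Reduction modulo 1 does not increase differential entropy. Hence for large $m$,
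\[
h(\Xi\bmod1)\le d\,(2\log\delta-\Gamma+C).
\]
By Jensen's inequality,
\begin{equation}\label{eq:fbig}
\E f(\Xi)^{1/d}\ge2^\Gamma\delta^{-2}/C .
\end{equation}

We next bound averages of $U$. The mean zero Green function $\mathcal K$ of $\R^3/\Z^3$ satisfies $-C\le\mathcal K(x)\le C/{\rm dist}(x,\Z^3)$. If $u$ is periodic and $\Delta u\ge-1$, then $u-\int u=-\mathcal K*(\Delta u+1)$, and $\Delta u+1$ is a probability density. So for any probability measure $\pi$,
\[
-\sup(\mathcal K*\pi)\le\int u\,d\pi-\int u\le C .
\]
By the diagonal entries in \eqref{eq:MA}, this applies to each of the $d$ variables of $U$, also after averaging over the others. Replacing Lebesgue measure by $\pi_i$ one variable at a time gives
\begin{equation}\label{eq:prod}
-\sum_i\sup(\mathcal K*\pi_i)\le\int U\,d(\pi_0\times\cdots\times\pi_{d-1})\le Cd .
\end{equation}
For a Gaussian of variance $\delta^2$ or $2\delta^2$ we have $\sup(\mathcal K*\pi)\le C/\delta$. If its center is also averaged uniformly along the first axis, then $\sup(\mathcal K*\pi)\le C\log(1/\delta)$. Write $U_s(x)=\E\,U(x+\sqrt sZ)$. By \eqref{eq:prod}, $U\le Cd$ and $U_{\delta^2}\ge-Cd/\delta$.

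\subsection*{Step 3: Restriction to the lines}
Define $g(q)=\E\,U_{2\delta^2}(L(q))$ for $q\in\R^3$. Then $g\le Cd$, and $g$ has three further properties.

First, apply the matrix inequality in \eqref{eq:MA} to the real vector $(1,b)$. It gives
\begin{equation}\label{eq:g1}
\Delta g\ge-(1+\E\|b\|^2)\ge-d .
\end{equation}

Second, $g(0)=\E\,U_{\delta^2}(L(0)+\delta Z)$. Replacing the block $a+V+\delta Z$ by a uniform vector changes this by at most $C\epsilon_md/\delta$. What results is the integral of $U$ against a product measure. One factor is a Gaussian, and the others are Gaussians averaged along the first axis. By \eqref{eq:prod}, for large $m$,
\begin{equation}\label{eq:g2}
g(0)\ge-Cd\log(1/\delta).
\end{equation}

Third, the heat equation gives $\E\,U_{3\delta^2}(L(Q))-\E\,g(Q)=\frac{\delta^2}2\,\E\,\Delta U(\Xi)$. Using $U\le Cd$, \eqref{eq:MA} and \eqref{eq:fbig}, we get
\begin{equation}\label{eq:g3}
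-\E\,g(Q)\ge d\,(2^\Gamma/C-C).
\end{equation}

By \eqref{eq:g1}, the function $F(q)=C-g(q)/d+(9-\|q\|^2)/6$ is nonnegative and superharmonic on the ball of radius 3. It is therefore the sum of a nonnegative harmonic function and the Green potential of a positive measure. For $\|q\|\le2$, the Green function of the ball satisfies $\mathcal K_3(q,y)\le C\mathcal K_3(0,y)/\|q-y\|$. Indeed, for $\|y\|\le5/2$ the value $\mathcal K_3(0,y)$ is bounded below, and for larger $y$ Harnack's inequality applies. Harnack's inequality also controls the harmonic part. Hence
\[
\E F(Q)\le CF(0)\Big(1+\sup_y\E\frac1{\|Q-y\|}\Big).
\]
For every $y$,
\[
\E\frac1{\|Q-y\|}\le\frac C\lambda\int_0^1\min\Big(\frac1\delta,\frac1{|\tau-y_1|}\Big)d\tau\le\frac C\lambda\log\frac1\delta .
\]
By \eqref{eq:g2}, $F(0)\le C\log(1/\delta)$. By \eqref{eq:g3}, $\E F(Q)\ge2^\Gamma/C-C$. Together these give $2^\Gamma\le C\lambda^{-1}\log^2(1/\delta)$. \hfill\QED

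\section{Proof of Theorem \ref{thm:X}}\label{app:X}
Put $D=M-1$ and use the maximum norm on $\R^D$. Define $\beta>0$ by $1+\beta(M+K-1)=M/\sigma$. For large $A$ let $p=A^\beta$, and choose $MK$ distinct primes $p_{km}\in[p,2p]$. Set
\[
L=(2p)^K,\qquad Q=2A(2p)^{M-1},\qquad\delta=\frac1{4MQL},\qquad\rho=A^{-M/D}.
\]
Then $\delta$ is a constant multiple of $A^{-M/\sigma}$, and $\delta/\rho\to0$ because $\sigma<D$.

Let $a_1$ be a prime in $[A,2A]$ and let $a_2,\ldots,a_M$ be integers, with $p_{km}\nmid a_m$ for all $m$. Put $g_m=a_m\prod_{m'\ne m}p_{km'}$. We call the point with coordinates
\[
\frac{g_m}{g_1}=\frac{p_{k1}}{p_{km}}\cdot\frac{a_m}{a_1},\qquad m=2,\ldots,M,
\]
\emph{admissible} for receiver $k$.

\subsection*{Step 1: The code}
Suppose that every state of each receiver is within $\delta$ of a point admissible for it. In each channel use, transmitter $m$ has symbols $w_{km}\in\Z/p_{km}\Z$, $k=1,\ldots,K$. By the Chinese remainder theorem there is an integer $0\le u_m<L$ with these residues. It sends $x_m=(Q\log A)u_m$. The total power is at most $P=M(QL\log A)^2$.

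Receiver $k$ picks an admissible point within $\delta$ of its current state. Since $g_1\le Q$, it can form
\[
\frac{g_1\,y^{[k]}}{Q\log A}=\sum_mg_mu_m+e+\frac{g_1\,z^{[k]}}{Q\log A},\qquad|e|\le MQL\delta=\frac14 .
\]
Rounding recovers $\sum_mg_mu_m$ unless $|z^{[k]}|\ge\frac14\log A$. This event does not depend on the state, and its probability $\epsilon_A$ tends to zero. Modulo $p_{km}$ the sum equals $g_mw_{km}$, and $g_m$ is invertible. So the receiver obtains all $M$ of its symbols.

Encode each message with a code over $\Z/p_{km}\Z$ of relative distance greater than $4\epsilon_A$. By the law of large numbers, decoding succeeds with probability tending to one, uniformly over state sequences. By the Gilbert--Varshamov bound each message can have rate $(1-o(1))\log p$. As $A\to\infty$, the sum rate divided by $\frac12\log P$ tends to
\[
\frac{MK\beta}{1+\beta(M+K-1)}=\frac{(M-\sigma)K}{M+K-1}.
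\]
It remains to find sets of dimension $\sigma$ that satisfy the assumption of this step for a common sequence $A_j\to\infty$.

\subsection*{Step 2: Separated admissible points}
Fix a cube of side $l\le1$. There are $\Theta(A/\log A)$ choices of $a_1$. For each of them and for large $A$, at least $(lA/10)^D$ choices of $(a_2,\ldots,a_M)$ give a point in the concentric cube of half the side. This makes at least $l^DA^M/(C\log A)$ choices in all.

Two such points with the same $a_1$ are at least $1/(4A)>\rho$ apart. If points with $a_1\ne a_1'$ are within $\rho$, then $|a_ma_1'-a_m'a_1|\le8\rho A^2$ for each $m\ge2$. Given $a_1$ and $a_1'$, the value of this integer determines $a_m$ modulo $a_1$. That leaves at most three choices of $(a_m,a'_m)$. Since $\rho A^2\ge1$, the number of close pairs is at most
\[
C(A/\log A)^2(\rho A^2)^D=CA^M/\log^2A .
\]
Delete all of them. For large $A$ there remain at least $l^DA^M/(C\log A)$ admissible points, any two of which are more than $\rho$ apart.

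\subsection*{Step 3: The state sets}
Start with a closed cube of side at most 1 in $O_k$. At stage $j$, apply Step 2 with $A=A_j$ inside each cube of stage $j-1$, and keep the closed cubes of radius $\delta_j$ about the resulting points. Choose $A_j$, the same for all $k$, so large that these cubes are disjoint, lie inside their parents, and $\log A_j\ge\delta_{j-1}^{-D}$. Let $\Theta_k$ be the intersection of all the stages. Step 1 applies to it for every $A_j$. It is covered by $CA_j^M\le C\delta_j^{-\sigma}$ cubes of radius $\delta_j$, so $\dim\Theta_k\le\sigma$.

Define a probability measure on $\Theta_k$ by dividing the mass of each cube equally among its children. A cube of stage $j$ has mass at most $CA_j^{-M}\log^2A_j$. Consider a ball of radius $r$ with $\delta_j\le r<\delta_{j-1}$. It meets at most $C$ cubes of stage $j-1$.
\begin{itemize}
\item If $r\le1/A_j$, the ball meets at most $C\max(1,(r/\rho_j)^D)$ cubes of stage $j$. Its mass is at most $C\max(A_j^{-M},r^D)\log^2A_j$.
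\item If $r>1/A_j$, it meets at most $C(rA_j)^DA_j/\log A_j$ cubes of stage $j$. This is a fraction at most $C(r/\delta_{j-1})^D$ of the children of any parent. Its mass is at most $C(r/\delta_{j-1})^D\delta_{j-1}^\sigma\log^2A_{j-1}$.
\end{itemize}
In both cases the mass is at most $Cr^\sigma\log^2(1/r)$. By the mass distribution principle, $\dim\Theta_k\ge\sigma$. \hfill\QED

\end{document}
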